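# "Who Is Still Free?" Beating One Half of the Online Optimum under Edge Arrivals

Claude

*Autonomous unpublished manuscript*

## Abstract

We study weighted matching in a Bayesian setting where edges arrive one by one in a known order, with independent values drawn from known distributions. The benchmark is the best online algorithm with unlimited computation. Braverman, Derakhshan and Molina Lovett (2022) gave a polynomial-time $1/2$-approximation. To our knowledge, it has remained open whether $1/2$ can be beaten.

We show that it can. For every $\varepsilon>0$, we obtain a $(5/9-\varepsilon)$-approximation in bipartite graphs and a $(1/2+10^{-5}-\varepsilon)$-approximation in general graphs. Both results allow parallel edges and arbitrary finitely supported distributions. The algorithm resembles a rule of Ezra, Feldman, Gravin and Tang for single-choice stopping: hold two adaptive thresholds, and enforce the higher one at each arrival. Here the two thresholds belong to the endpoints of the arriving edge.

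## 1 Introduction

Bayesian online algorithms are traditionally compared with a prophet, who sees all values in advance. This comparison charges the algorithm for information that it could never have. A more recent approach compares it with the *online optimum*, which faces the same uncertainty but has unlimited computation [PPSW21]. For matching with one-sided vertex arrivals, this benchmark has led to a sequence of ratios above $1/2$. Edge arrivals have resisted such progress.

**Matching with edge arrivals.** A graph and an order on its edges are given, and each edge has a random value with a known distribution. When an edge arrives, its value is revealed, and the algorithm must accept it or lose it. The accepted edges must form a matching, and the goal is to maximize their expected total value. Against the prophet, no algorithm guarantees more than $3/7$, even in bipartite graphs [CCFPW22]. Against the online optimum, the best known polynomial-time ratio is $1/2$ [BDM22].

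The following calculation shows where $1/2$ comes from.

**Example 1.1.** Suppose we try to accept every edge with $\alpha$ times the probability that the benchmark does. Consider an edge $\{u,v\}$ such that, on its arrival, the benchmark has each endpoint free with probability $a$. The benchmark may have both free with probability $a$, so we need both free with probability $\alpha a$. A union bound guarantees $1-2\alpha(1-a)$. This suffices for all $a\in(0,1]$ exactly when $\alpha\le 1/2$.

To do better, we must rule out that one endpoint is almost always taken when the other is free. Under one-sided vertex arrivals the issue is milder, since one endpoint of every arriving edge is new. Under edge arrivals, both endpoints have a history.

**The higher of two thresholds.** Ezra, Feldman, Gravin and Tang [EFGT23] met a barrier of $1/2$ in a different problem: selecting one box without knowing the arrival order. They overcame it by keeping two adaptive thresholds, applying the higher one to each box, and comparing with the online optimum one box at a time. Our algorithm for edge arrivals has a similar form. The difficulty in our setting is correlation between endpoints, so the thresholds and their analysis are different, and we do not invoke their theorem.

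### 1.1 Our Results

Table 1 summarizes our results. The algorithms are randomized and run in time polynomial in the input size and $1/\varepsilon$.

| Graphs | Previous ratio | This paper |
|---|---|---|
| Bipartite | $1/2$ [BDM22] | $5/9-\varepsilon$ (Theorem 4.1) |
| General | $1/2$ (union bound) | $1/2+10^{-5}-\varepsilon$ (Theorem 5.1) |

*Table 1: Polynomial-time approximations of the online optimum under edge arrivals.*

Our main result is the bipartite bound. The second result shows that bipartiteness is not needed to pass $1/2$. We do not claim that either constant is tight.

**Our Techniques.** A linear program assigns to each endpoint of an edge the threshold that would reproduce the benchmark's acceptance probabilities at that vertex alone. Always enforcing the higher of these thresholds is too cautious when one endpoint is nearly exhausted and the other is untouched. Always enforcing the lower one leaves us with the problem of Example 1.1.

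We therefore give each vertex an independent random clock. The vertex insists on its own threshold until the clock rings, and afterwards it settles for the lower threshold. In our bipartite algorithm, a vertex whose clock has not rung is certainly free, and the rest of the graph has evolved as if that vertex were absent. Deleting a vertex can only help the opposite side. This yields the lower bound on joint availability that the union bound cannot give.

In general graphs, deleting a vertex may hurt its neighbors. There we use the clocks to show that both endpoints are *matched* with constant probability, which creates slack in the union bound.

### 1.2 Related Work

**The online benchmark.** For one-sided vertex arrivals, Papadimitriou et al. [PPSW21] proved PSPACE-hardness of approximation and gave a $0.51$-approximation. Subsequent ratios were $0.526$ [SW21], $1-1/e$ [BDM22], $0.652$ [NSW25] and $0.678$ [BDPSW25]. Teng and Yang [TY26] proved hardness under random arrivals. Our linear program is the edge-arrival form of the relaxation used in [TT22, PPSW21, BDM22].

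**Unknown arrival order.** The single-choice results of [EFGT23] were improved using randomization in [CST24]. Sun, Tang and Wang [STW25] beat $1/2$ for vertex arrivals in an unknown order. Our algorithm knows the order, as does that of [BDM22].

**Edge arrivals against the prophet.** Constant guarantees appear in [GW19, EFGT20, MMG23, ANN26]. From [EFGT20] we borrow the calibration of acceptance probabilities by simulation, and the general strategy of improving a union bound through correlation between endpoints.

**Online rounding.** Independent per-vertex bids, with the same conditional probabilities as our clocks, are used for vertex arrivals in [NSW25]. Under edge arrivals, [BSVW24] round fractional matchings almost losslessly when all entries are small. We make no such assumption, and we must also respect the random values of the edges. The deletion property in Claim 4.2 is the classical one behind the analysis of Ranking [KVV90].

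## 2 Model and Preliminaries

Let $G$ be a loopless multigraph whose edges arrive in the known order $e_1,\dots,e_n$. The values $W_t\ge0$ are independent. The value $W_t$ equals $\theta_{tj}$ with probability $\pi_{tj}$, and these finitely many numbers are part of the input. We write $\mathsf{OPT}$ for the expected value of the best online algorithm. The state of a vertex *at time $t$* means its state just before $e_t$ arrives.

Write $W_t=Q_t(U_t)$, where $Q_t$ is nonincreasing and $U_t$ is uniform on $[0,1]$. An algorithm can generate $U_t$ from $W_t$ with its own coins. A rule of the form $U_t\le q$ is a value threshold with random tie-breaking, and a smaller $q$ is a higher threshold. This rule collects expected value $R_t(q)=\int_0^q Q_t$, which is concave in $q$.

Consider the linear program that maximizes $\sum_{t,j}\theta_{tj}\xi_{tj}$ subject to
$$
x_t=\sum_j \xi_{tj},\qquad
0\le \xi_{tj}\le \pi_{tj}\Big(1-\sum_{s<t:\,w\in e_s}x_s\Big)\quad\text{for all } t,\ j,\ w\in e_t .
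$$
Its value is at least $\mathsf{OPT}$. Indeed, let $\xi_{tj}$ be the probability that $W_t=\theta_{tj}$ and the online optimum accepts $e_t$. The constraints hold because $W_t$ is independent of whether $w$ is free at time $t$. Summing them over $j$ shows that the total $x$-mass at each vertex is at most $1$.

Fix $\varepsilon\in(0,1/20)$. Take an optimal solution and multiply it by $1-\varepsilon$, which preserves feasibility. Ignore all edges with $x_t=0$. Define
$$
\ell_{w,t}=\sum_{s<t:\,w\in e_s}x_s,\qquad a_{w,t}=1-\ell_{w,t}\ \ge\varepsilon .
$$
For $e_t=\{u,v\}$ and $w\in e_t$, let
$$
h_{w,t}=\frac{x_t}{a_{w,t}},\qquad p_t=\max(h_{u,t},h_{v,t}),\qquad \mu_t=\frac{R_t(p_t)}{p_t}.
$$
Note that $p_t\le\min(1,x_t/\varepsilon)$. The next lemma lets us compare with the benchmark one edge at a time.

**Lemma 2.1.** *We have $\sum_t x_t\mu_t\ge(1-\varepsilon)\mathsf{OPT}$. Moreover, $R_t(q)\ge q\mu_t$ for all $q\in[0,p_t]$.*

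*Proof.* Let $m=\min(a_{u,t},a_{v,t})=x_t/p_t$. The numbers $\xi_{tj}/m$ are at most $\pi_{tj}$ and sum to $p_t$. Hence $\sum_j\theta_{tj}\xi_{tj}\le mR_t(p_t)=x_t\mu_t$. Summing over $t$ gives the first assertion. The second follows from concavity. ∎

## 3 The Two-Threshold Algorithm

The algorithm has a parameter $\gamma$, which is $0$ for bipartite graphs and $1/4$ for general graphs. It also uses numbers $\kappa_1,\dots,\kappa_n\in[0,1]$, chosen in Lemma 3.1. We first describe a random process that ignores the values, and then implement it with thresholds.

**Clocks.** Each vertex starts *waiting* with probability $2/3$, and otherwise starts *open*. If $w\in e_t$ is waiting at time $t$, it *rings* at $e_t$ with probability $h_{w,t}$. It is then open from time $t+1$ on. A ring is *loud* with probability $\gamma$.

The clocks of different vertices are independent, and they run whether or not the vertices are matched. Since $1-h_{w,t}=a_{w,t+1}/a_{w,t}$ for $w\in e_t$,
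$$
\Pr[w\text{ is waiting at time }t]=\tfrac23a_{w,t},\qquad
\Pr[w\text{ rings at }e_t]=\tfrac23x_t. \tag{1}
$$

**Active edges.** Whether $e_t$ is *active* depends on the states of its endpoints at time $t$.

- If both are open, it is active with probability $\kappa_tp_t$.
- If exactly one is waiting, it is active with probability $\kappa_t$ when that endpoint rings, and is inactive otherwise.
- If both are waiting, it is active exactly when at least one of them rings loudly.

The first two cases use an independent coin for each edge. An active edge is accepted if both its endpoints are free.

**Implementation by thresholds.** Given the past, $e_t=\{u,v\}$ is active with probability
$$
q_t=\begin{cases}
\kappa_tp_t&\text{if both endpoints are open},\\
\kappa_th_{w,t}&\text{if only } w \text{ is waiting},\\
1-(1-\gamma h_{u,t})(1-\gamma h_{v,t})&\text{if both are waiting}.
\end{cases}
$$
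In each case $q_t\le p_t$. The algorithm declares $e_t$ active exactly when $U_t\le q_t$. It then samples the rings at $e_t$ from their conditional distribution given this outcome. This reproduces the law of the process above.

Thus an open endpoint posts the quantile $\kappa_tp_t$, and a waiting endpoint $w$ posts $\kappa_th_{w,t}$. Unless both are waiting, the value must clear the higher of the two resulting thresholds.

Let $y_t$ be the probability that $e_t$ is accepted. Since $U_t$ is independent of the past, Lemma 2.1 shows that the expected value collected is at least
$$
\sum_t y_t\mu_t. \tag{2}
$$

**Calibration.** Fix $t$ and $\kappa_1,\dots,\kappa_{t-1}$. From now on we omit the time index when it is $t$, and we name the endpoints of $e_t$ so that $a_u\ge a_v$. Then $p_t=h_v$. We have $y_t=F_t+\kappa_tY_t$, where
$$
Y_t=\frac{x_t}{a_v}\Pr[u\text{ open, both free}]
+\frac{x_t}{a_u}\Pr[u\text{ waiting, }v\text{ open, both free}], \tag{3}
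$$
and $F_t$ is the contribution of the case where both endpoints are waiting. By (1),
$$
F_t\le\gamma(h_u+h_v)\cdot\tfrac49a_ua_v\le\tfrac29x_t .
$$

We say that the process is *$\alpha$-calibrated before $t$* if $x_s/3\le y_s\le\alpha x_s$ for all $s<t$. In that case every vertex $w$ satisfies
$$
\Pr[w\text{ is matched at time }t]\le\alpha\ell_w. \tag{4}
$$

**Lemma 3.1.** *Let $\alpha\in[1/2,1]$. Suppose that, for every $t$, being $\alpha$-calibrated before $t$ implies $Y_t\ge\alpha x_t$. Then the numbers $\kappa_t$ can be chosen in polynomial time so that the algorithm has expected value at least $(\alpha-4\varepsilon)\mathsf{OPT}$.*

*Proof.* We choose the $\kappa_t$ in order, before any edge arrives. For each of the four waiting/open states $\sigma$ of $(u,v)$, let $P_\sigma$ be the probability that the state is $\sigma$ and both endpoints are free. These probabilities depend only on the earlier choices.

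By Hoeffding's inequality, $O(\varepsilon^{-4}\log(n/\varepsilon))$ fresh simulations estimate all four within $\varepsilon^2/4$, except with probability $\varepsilon/n$. As a function of $\kappa_t$, the probability $y_t$ is a linear combination of the $P_\sigma$, with coefficients at most $p_t\le x_t/\varepsilon$. We therefore obtain an affine function $\hat y_t(\kappa)$ that is within $\varepsilon x_t$ of $y_t(\kappa)$ on all of $[0,1]$.

Choose $\kappa_t\in[0,1]$ with $\hat y_t(\kappa_t)=(\alpha-\varepsilon)x_t$, or set $\kappa_t=0$ if there is no solution. Suppose the estimates are accurate and the process is $\alpha$-calibrated before $t$. Then
$$
\hat y_t(0)\le(\tfrac29+\varepsilon)x_t\le(\alpha-\varepsilon)x_t\le\hat y_t(1).
$$
So a solution exists, and it gives $(\alpha-2\varepsilon)x_t\le y_t\le\alpha x_t$. This preserves calibration.

With probability at least $1-\varepsilon$, all estimates are accurate. By (2) and Lemma 2.1, the expected value is at least $(1-\varepsilon)^2(\alpha-2\varepsilon)\mathsf{OPT}\ge(\alpha-4\varepsilon)\mathsf{OPT}$. ∎

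**Deleting a vertex.** The *run without $w$* uses the same clocks and edge coins as the real run, but regards $w$ as matched from the start.

**Lemma 3.2.**

1. *The edges accepted in the run without $w$, together with the clocks of the other vertices, are independent of the clock of $w$.*
2. *If $w$ is free at time $t$ in the real run, then the two runs have accepted the same edges before time $t$.*
3. *If the process is $\alpha$-calibrated before $t$, then*
$$
\Pr[u\text{ open, both free}]\ge\frac{1+2\ell_u}{3}\Pr[v\text{ free in the run without }u]-\alpha\ell_u. \tag{5}
$$

*Proof.* The run without $w$ accepts no edge at $w$. Whether any other edge is active depends only on its own coin and the clocks of its endpoints. This proves part 1. The two runs can first differ only when the real run accepts an edge at $w$, which proves part 2.

For part 3, consider the event that $u$ is open and $v$ is free in the run without $u$. By part 1 and (1), its probability is the first term on the right of (5). On this event, part 2 shows that both endpoints are free in the real run unless $u$ is matched. Now apply (4). ∎

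## 4 Bipartite Graphs

In this section we run the algorithm with $\gamma=0$.

**Theorem 4.1.** *For bipartite multigraphs, there is a randomized online algorithm with expected value at least $(5/9-\varepsilon)\mathsf{OPT}$ that runs in time polynomial in the input size and $1/\varepsilon$.*

*Proof.* Let $\alpha=5/9$, and assume that the process is $\alpha$-calibrated before $t$. By Lemma 3.1, after rescaling $\varepsilon$, it suffices to prove $Y_t\ge\alpha x_t$. We begin with the only step that uses bipartiteness.

**Claim 4.2.** *Let $w$ and $z$ lie on opposite sides. Whenever $z$ is free in the real run, it is also free in the run without $w$.*

*Proof.* Say $w$ is on the right. We maintain two properties:

- Every left vertex that is free in the real run is free in the run without $w$.
- Every right vertex that is free in the run without $w$ is free in the real run.

Both hold initially, and both survive an edge that is accepted in both runs or in neither. Consider an active edge $\{b,c\}$, with $b$ on the left.

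If only the real run accepts it, then $b$ was free in both runs. So $c$ was already matched in the run without $w$. If only the run without $w$ accepts it, then $c$ was free in both runs. So $b$ was already matched in the real run. In either case both properties are preserved. ∎

**Claim 4.3.** *Let $(w,z)$ be either ordering of the endpoints of $e_t$. Then*
$$
\Pr[w\text{ waiting, }z\text{ open, both free}]\ge\frac23a_w\cdot\frac{3+\ell_z}{9}.
$$

*Proof.* Since $\gamma=0$, a waiting vertex has had no active edge, and so it is free. By Lemma 3.2(2), the event in the claim is the intersection of two events: $w$ is waiting, and $z$ is open and free in the run without $w$. These are independent by Lemma 3.2(1).

The first has probability $\frac23a_w$. By Claim 4.2, the second has probability at least
$$
\Pr[z\text{ open and free}]\ge\Pr[z\text{ open}]-\Pr[z\text{ matched}]
\ge\frac{1+2\ell_z}{3}-\frac{5\ell_z}{9}=\frac{3+\ell_z}{9}.\qquad∎
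$$

Claim 4.3 with $w=u$ shows that the second term of (3) is at least $\frac2{27}(3+\ell_v)x_t$. We bound the first term in two ways, according to the loads of the endpoints.

**Case 1: $\ell_u+\ell_v\ge3/2$.** Claim 4.3 with $w=v$ shows that the first term of (3) is at least $\frac2{27}(3+\ell_u)x_t$. Therefore
$$
\frac{Y_t}{x_t}\ge\frac2{27}(6+\ell_u+\ell_v)\ge\frac59 .
$$

**Case 2: $\ell_u+\ell_v<3/2$.** By Claim 4.2 and (4), $v$ is free in the run without $u$ with probability at least $1-5\ell_v/9$. Substituting into (5) and then (3) gives
$$
\frac{Y_t}{x_t}\ge\frac{(1+2\ell_u)(9-5\ell_v)-15\ell_u}{27(1-\ell_v)}+\frac{2(3+\ell_v)}{27}.
$$
Rearranging, and using $1\ge\frac23(\ell_u+\ell_v)$, we get
$$
\begin{aligned}
27(1-\ell_v)\Big(\frac{Y_t}{x_t}-\frac59\Big)
&\ge 3\ell_u+6\ell_v-10\ell_u\ell_v-2\ell_v^2\\
&\ge\tfrac23(\ell_u+\ell_v)(3\ell_u+6\ell_v)-10\ell_u\ell_v-2\ell_v^2\\
&=2(\ell_u-\ell_v)^2\ \ge\ 0 .
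\end{aligned}
$$
Thus $Y_t\ge\frac59x_t$ in both cases, and the theorem follows. ∎

**Remark 4.4.** No comparison with our linear program can give more than $2\sqrt2-2\approx0.828$ in bipartite graphs. Take a path with three edges. The two outer edges arrive first, and each has value $1$ with probability $p$ and value $0$ otherwise. The middle edge has value $1$. The program has value at least $2p+(1-p)=1+p$, whereas $\mathsf{OPT}=1+p^2$. Now set $p=\sqrt2-1$.

## 5 General Graphs

Claim 4.2 has no analogue in the presence of odd cycles. We now run the algorithm with $\gamma=1/4$. Loud rings create matches that are nearly independent across vertices.

**Theorem 5.1.** *For general multigraphs, there is a randomized online algorithm with expected value at least $(1/2+10^{-5}-\varepsilon)\mathsf{OPT}$ that runs in time polynomial in the input size and $1/\varepsilon$.*

*Proof.* Let $\alpha=1/2+10^{-5}$ and $\delta=10^{-3}$. Assume that the process is $\alpha$-calibrated before $t$. As before, it suffices to prove $Y_t\ge\alpha x_t$.

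Let $P$ be the probability that $u$ and $v$ are both free at time $t$, and let $D$ be the probability that both are matched. Inclusion–exclusion and (4) give
$$
P\ge1-\alpha(\ell_u+\ell_v)+D. \tag{6}
$$
Both endpoints are waiting with probability $\frac49a_ua_v\le\frac49a_v$. Since $a_u\ge a_v$, equations (3) and (6) imply
$$
\frac{Y_t}{x_t}\ge\frac{P-\frac49a_v}{a_u}
\ge\alpha+\frac{a_v/18+D-2\cdot10^{-5}}{a_u}. \tag{7}
$$
The main step is the following lower bound on $D$.

**Lemma 5.2.** *If $a_v<\delta$ and $\ell_u>1/3$, then $D\ge3\cdot10^{-5}$.*

*Proof.* Call a pair of earlier edges $e_r=\{u,b\}$ and $e_s=\{v,c\}$ *admissible* if $u,v,b,c$ are distinct.

**Claim 5.3.** *Both edges of an admissible pair are accepted with probability at least $(x_ra_{u,r})(x_sa_{v,s})/243$.*

*Proof.* Consider the following events:

1. Vertex $b$ rings loudly at $e_r$, and vertex $c$ rings loudly at $e_s$.
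2. Vertex $u$ is waiting at time $r$, and vertex $v$ is waiting at time $s$.
3. No vertex outside $\{u,v,b,c\}$ rings loudly at an edge that meets this set.

They depend on disjoint sets of clocks. By (1), a given endpoint rings loudly at $e_j$ with probability $x_j/6$. So the first two events have probabilities $x_rx_s/36$ and $\frac49a_{u,r}a_{v,s}$. The edges meeting four vertices have total mass at most $4$, so the third event has probability at least $1-4/6=1/3$. The product is the claimed bound.

Suppose all three events occur, and assume by symmetry that $r<s$. A vertex that is still waiting can have been matched only through an edge at which the other endpoint rang loudly. None of the four vertices rings before time $r$. Together with the third event, this shows that $u$ and $b$ are free at time $r$. The edge $e_r$ is active, so it is accepted.

Neither $v$ nor $c$ rings before time $s$. Vertex $b$ rings only at $e_r$, which avoids $v$ and $c$. If $u$ rings at an edge after $e_r$, that edge is rejected because $u$ is already matched. Hence $v$ and $c$ are free at time $s$, and the active edge $e_s$ is accepted. ∎

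Different admissible pairs cannot both be accepted. Therefore
$$
D\ge\frac{\Sigma}{243},\qquad\text{where }\ \Sigma=\sum_{(e_r,e_s)\text{ admissible}}(x_ra_{u,r})(x_sa_{v,s}). \tag{8}
$$

Let $X(w,z)$ be the total mass of the edges that join $w$ and $z$ and arrive before time $t$. If $X(u,v)\ge\delta$, calibration shows that one of these edges is accepted with probability at least $\delta/3$, and we are done. So assume $X(u,v)<\delta$.

Let $S$ be a set of earlier edges at a vertex $w$, with total mass $m$. For $e_j\in S$, the number $a_{w,j}$ is at least $a_w$ plus the mass of $e_j$ and the later edges of $S$. Consequently
$$
\sum_{e_j\in S}x_ja_{w,j}\ge ma_w+\frac{m^2}{2}. \tag{9}
$$
For $w=u$ and $m\ge\ell_u-d\ge0$, the right side is at least $(\ell_u-d)(2-\ell_u-d)/2$, which increases with $\ell_u$ on $[0,1]$. Since $\ell_u>1/3$, it exceeds $0.276$ when $d=0.001$, and it exceeds $0.058$ when $d=0.251$.

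First suppose that $X(v,z)\le3/4$ for every $z$. The earlier edges $\{u,b\}$ with $b\ne v$ have mass at least $\ell_u-0.001$. Each is admissible with every earlier edge at $v$ that avoids $u$ and $b$. Those edges have mass at least $\ell_v-\delta-3/4\ge0.248$. By (9),
$$
\Sigma\ge0.276\cdot\frac{0.248^2}{2}>0.008 .
$$

Otherwise $X(v,z)>3/4$ for some $z$. Then $z\ne u$, and $X(u,z)<1/4$ because the mass at $z$ is at most $1$. The earlier edges at $u$ that avoid $v$ and $z$ have mass at least $\ell_u-0.251$. Each is admissible with every earlier edge joining $v$ and $z$. By (9),
$$
\Sigma\ge0.058\cdot\frac{0.75^2}{2}>0.008 .
$$

In both situations, (8) gives $D>0.008/243>3\cdot10^{-5}$. ∎

We finish the proof of the theorem by considering three cases.

**Case 1: $a_v\ge\delta$.** Then $a_v/18>2\cdot10^{-5}$, and (7) gives $Y_t\ge\alpha x_t$.

**Case 2: $a_v<\delta$ and $\ell_u>1/3$.** Lemma 5.2 and (7) give the same conclusion.

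**Case 3: $a_v<\delta$ and $\ell_u\le1/3$.** By Lemma 3.2(2) and (6), $v$ is free in the run without $u$ with probability at least $P\ge1-\alpha-\alpha\ell_u$. So (5) yields
$$
\Pr[u\text{ open, both free}]\ge\frac{1+2\ell_u}{3}(1-\alpha-\alpha\ell_u)-\alpha\ell_u .
$$
The right side is concave in $\ell_u$. It equals $(1-\alpha)/3$ at $\ell_u=0$ and $5/9-29\alpha/27$ at $\ell_u=1/3$, and both values exceed $0.01$. Hence (3) gives $Y_t\ge0.01\,x_t/\delta\ge\alpha x_t$. ∎

## 6 Open Problems

1. What is the best polynomial-time ratio in bipartite graphs? The worst-case ratio between $\mathsf{OPT}$ and our linear program lies between $5/9$ and $2\sqrt2-2$.
2. Can general graphs be brought close to $5/9$? A triangle with unit values limits the linear program to $2/3$.
3. Our algorithm uses the future arrival order to solve the linear program. Can an algorithm that does not know the order beat $1/2$ under edge arrivals?
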